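\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcl}{d_{\mathrm{cL}}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Linear and nonlinear stability of the weak$^*$-fpp]{Linear and nonlinear stability constants of the weak$^*$ fixed point property for preduals of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a predual of $\ell_1$ and let $r$ be the supremum of the norms of the weak$^*$ cluster points of the standard basis of $\ell_1$. Casini, Miglierina, Piasecki and Popescu proved that $X$ is at Banach--Mazur distance $2/(1+r)$ from the class of spaces $Y$ whose duals fail the weak$^*$ fixed point property. We show that this number does not decrease when isomorphisms are replaced by arbitrary coarse Lipschitz equivalences. More generally, if $Y^*$ is required to lie within distance $\lambda$ of $\ell_1$, then the linear and the nonlinear stability constants are both equal to
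$\max\{\frac{2}{1+r},\frac{4}{\lambda(1+r)}-1\}$, for every $X$ and every $\lambda\in[1,\infty]$. In the nonlinear statement surjectivity cannot be dropped: for bi-Lipschitz embeddings into $c_0$ the exact constant is $3/2$ instead of $2$.
\end{abstract}

\keywords{weak$^*$ fixed point property, stability, preduals of $\ell_1$, coarse Lipschitz equivalence, Gorelik principle}
\subjclass[2020]{47H10, 46B80, 46B45, 46B25}

\maketitle

\section{Introduction}

All Banach spaces are real and nonzero, and $B_X$ and $S_X$ stand for the closed unit ball and the unit sphere of $X$. A dual space $Y^*$ has the \emph{weak$^*$ fixed point property} ($w^*$-fpp) if every nonexpansive self-map of a nonempty convex $\sigma(Y^*,Y)$-compact set has a fixed point. We write $\mathcal F$ for the class of spaces $Y$ such that $Y^*$ fails the $w^*$-fpp. The choice of the predual matters: $c_0\notin\mathcal F$ by \cite{Karlovitz}, while $c\in\mathcal F$.

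Let $X$ be a predual of $\ell_1$, let $(e_n^*)$ be the standard basis of $X^*=\ell_1$, and put
\[
r=r^*(X)=\sup\{\|e^*\|: e^* \text{ is a $\sigma(\ell_1,X)$-cluster point of } (e_n^*)\}.
\]
With $d$ denoting the Banach--Mazur distance, the two stability constants studied by Casini, Miglierina, Piasecki and Popescu in \cite{CMPP2} can be written as
\[
\gamma^*(X)=\inf\{d(X,Y):Y\in\mathcal F\},\qquad
\eta^*(X)=\inf\{d(X,Y):Y\in\mathcal F,\ Y^*=\ell_1\}.
\]
Their main theorem, which builds on \cite{CMPP1} and on the work of Lim \cite{Lim} and Soardi \cite{Soardi} for $c_0$, is the formula
\begin{equation}\label{old}
\gamma^*(X)=\frac{2}{1+r}.
\end{equation}
They also proved that $\eta^*(c_0)=3$. Later, Gergont and Piasecki \cite{GP} found the lower bound $(3-r)/(1+r)$ for the distortion of linear embeddings of $c$ into $X$, and applied it to stability within the class of preduals of $\ell_1$.

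We improve \eqref{old} in two ways. The first is to allow nonlinear perturbations of $X$. The \emph{coarse Lipschitz distance} $\dcl(X,Y)$ is the infimum of the products $AB$ for which there are maps $\phi:X\to Y$, $\psi:Y\to X$ and a constant $C$ such that
\begin{equation}\label{cl}
\begin{aligned}
\|\phi(x)-\phi(x')\|&\le A\|x-x'\|+C, &\qquad \|\psi(\phi(x))-x\|&\le C,\\
\|\psi(y)-\psi(y')\|&\le B\|y-y'\|+C, & \|\phi(\psi(y))-y\|&\le C
\end{aligned}
\end{equation}
for all $x,x'\in X$ and $y,y'\in Y$. Clearly $1\le\dcl\le d$. The distance $\dcl(X,Y)$ is finite as soon as $X$ and $Y$ are uniformly homeomorphic or have Lipschitz equivalent nets. The second is to take into account how far $Y^*$ is from $\ell_1$. For $\lambda\in[1,\infty]$ we put
\begin{align*}
\gamma^*_\lambda(X)&=\inf\{d(X,Y):Y\in\mathcal F,\ d(Y^*,\ell_1)\le\lambda\},\\
\widetilde\gamma^*_\lambda(X)&=\inf\{\dcl(X,Y):Y\in\mathcal F,\ \dcl(Y^*,\ell_1)\le\lambda\}.
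\end{align*}
The main result of Section \ref{sec2} is that, for every $X$ and every $\lambda$,
\begin{equation}\label{new}
\widetilde\gamma^*_\lambda(X)=\gamma^*_\lambda(X)=\max\left\{\frac{2}{1+r},\ \frac{4}{\lambda(1+r)}-1\right\}.
\end{equation}
For $\lambda=\infty$ this says that $Y^*$ has the $w^*$-fpp whenever $\dcl(X,Y)<2/(1+r)$. No isomorphism between $X$ and $Y$ is assumed or constructed (for $X=c_0$, the existence of one is Problem 17 in \cite{BL}). For $\lambda=1$ we get $\eta^*(X)=(3-r)/(1+r)$ for each $X$; in view of \cite{GP}, we claim no priority for this linear endpoint. For the intermediate values of $\lambda$ the formula is, to our knowledge, new even for linear perturbations of $c_0$.

The nonlinear estimate follows the scheme of Godefroy, Kalton and Lancien \cite{GKL,GKL2}, which combines approximate midpoints with the Gorelik principle \cite{Gorelik,JLS}; coarse versions are in \cite{GLZ,DL}. In its usual form that principle concerns balls of finite codimensional subspaces and loses a constant factor. We avoid the loss by applying Brouwer's theorem directly to the set of approximate midpoints.

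In Section \ref{sec3} we ask whether the same constant works when $Y$ only embeds nonlinearly into $X$. In general it does not. The corresponding constant lies between $(3-r)/2$ and $\min\{3/2,2/(1+r)\}$, so for $c_0$ it is exactly $3/2$.

\section{Linear and nonlinear stability of the weak$^*$ fixed point property}\label{sec2}

From now on $X$ is a predual of $\ell_1$ and $r=r^*(X)$. We shall use two elementary facts. First, every $x\in X$ satisfies
\begin{equation}\label{tail}
\|x\|=\sup_n|e_n^*(x)|,\qquad \limsup_n|e_n^*(x)|\le r\|x\|.
\end{equation}
Second, if $(v_n)\subset\ell_1$ tends to $0$ coordinatewise and $\|v_n\|\to\beta$, then
\begin{equation}\label{l1}
\lim_n\|w+v_n\|=\|w\|+\beta\qquad(w\in\ell_1).
\end{equation}

Let $0\le\theta\le1\le D$. We say that a separable space $Y$ has property $P(\theta,D)$ if
\[
D\liminf_n\|y^*+y_n^*\|\ \ge\ \|y^*\|+\theta\liminf_n\|y_n^*\|
\]
for every $y^*\in Y^*$ and every weak$^*$ null sequence $(y_n^*)$. For $\theta>0$, $P(\theta,1)$ is the Lipschitz weak$^*$ Kadec--Klee property of \cite{GKL}. When checking $P(\theta,D)$ we may assume that both lower limits are limits, and then pass to subsequences freely.

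The first lemma is a variant of Lemma 3.2 in \cite{CMPP1}.

\begin{lem}\label{LKK}
Every quotient of a subspace of $X$ has $P\left(\frac{1-r}{1+r},1\right)$.
\end{lem}

\begin{proof}
Let $x^*\in X^*$ and let $(x_n^*)$ be weak$^*$ null. We may assume that $x_n^*=u^*+v_n^*$, where $u^*\in\ell_1$, $v_n^*\to0$ coordinatewise and $\|v_n^*\|\to\beta$. For $x\in B_X$ we have $|u^*(x)|=\lim_n|v_n^*(x)|\le r\beta$ by \eqref{tail}. Hence $\|u^*\|\le r\beta$, and \eqref{l1} gives
\[
\lim_n\|x_n^*\|\le(1+r)\beta,\qquad
\lim_n\|x^*+x_n^*\|=\|x^*+u^*\|+\beta\ge\|x^*\|+(1-r)\beta .
\]
This proves the assertion for $X$.

Property $P(\theta,1)$ passes to quotients, since their duals are weak$^*$ closed subspaces. Finally, let $Z$ be a subspace of $X$, let $z^*\in Z^*$ and let $(z_n^*)$ be weak$^*$ null. Extend $z^*+z_n^*$ to $x_n^*\in X^*$ without changing the norm. Along a subsequence, $(x_n^*)$ converges weak$^*$ to an extension $x^*$ of $z^*$. As $\|x^*\|\ge\|z^*\|$ and $\|x_n^*-x^*\|\ge\|z_n^*\|$, the inequality for $X$ implies the one for $Z$.
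\end{proof}

Next we show that, up to a compact correction, a ball of radius $\theta$ consists of approximate midpoints of $x$ and $-x$.

\begin{lem}\label{cover}
Let $Z$ have $P(\theta,1)$, let $x\in S_Z$ and $\eps>0$, and put
\[
M_\eps=\{m\in Z:\|m+x\|<1+\eps,\ \|m-x\|<1+\eps\}.
\]
Then there are a finite dimensional compact convex set $H\subset Z$ and a continuous map $\sigma:\theta B_Z\to H$ such that $w-\sigma(w)\in M_\eps$ for all $w\in\theta B_Z$.
\end{lem}

\begin{proof}
Let $(E_n)$ be an increasing sequence of finite dimensional subspaces with dense union. We claim that $\theta B_Z\subset E_n+M_{\eps/2}$ for some $n$.

Otherwise, for each $n$ there is $w_n\in\theta B_Z$ such that, in $Z\oplus_\infty Z$, the point $(x+w_n,x-w_n)$ is at distance at least $1+\eps/2$ from $\{(e,-e):e\in E_n\}$. The Hahn--Banach theorem gives $u_n^*,v_n^*\in Z^*$ that agree on $E_n$ and satisfy
\[
\|u_n^*\|+\|v_n^*\|=1,\qquad (u_n^*+v_n^*)(x)+(u_n^*-v_n^*)(w_n)\ge1+\eps/2 .
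\]
Along a subsequence, $(u_n^*)$ and $(v_n^*)$ converge weak$^*$ to the same point $u^*$, and the limits $\alpha=\lim\|u_n^*-u^*\|$ and $\beta=\lim\|v_n^*-u^*\|$ exist. Then $P(\theta,1)$ leads to the contradiction
\[
1+\eps/2\le 2\|u^*\|+\theta(\alpha+\beta)\le\liminf_n\|u_n^*\|+\liminf_n\|v_n^*\|\le1 .
\]

Since $M_{\eps/2}$ is bounded, only a bounded part of $E_n$ is needed in the claim. Hence $\theta B_Z\subset F+M_\eps$ for a finite set $F$. Take a partition of unity $(\chi_a)_{a\in F}$ on $\theta B_Z$ subordinate to the open sets $a+M_\eps$. As $M_\eps$ is convex, $H=\conv F$ and $\sigma(w)=\sum_a\chi_a(w)a$ are as required.
\end{proof}

The point of the following proposition is that $\theta$ is left unchanged.

\begin{prop}\label{transfer}
If $Z$ has $P(\theta,1)$ and $D=\dcl(Z,Y)<\infty$, then $Y$ is separable and has $P(\theta,D)$.
\end{prop}

\begin{proof}
Let $\phi:Z\to Y$ and $\psi:Y\to Z$ satisfy \eqref{cl}. After replacing them by $B\phi$ and $\psi(\cdot/B)$ we may assume that $B=1$, and it suffices to prove $P(\theta,A)$. The image under $\phi$ of a countable dense set is within bounded distance of every point of $Y$, so $Y$ is separable.

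We may also assume that $\phi$ and $\psi$ are continuous. Indeed, if $(\chi_i)$ is a locally finite partition of unity subordinate to a cover of $Z$ by open unit balls with centers $z_i$, then $\sum_i\chi_i(\cdot)\phi(z_i)$ is continuous and within $A+C$ of $\phi$. The same applies to $\psi$, and these changes only affect $C$.

Fix $y^*\in Y^*$ and a weak$^*$ null sequence $(y_n^*)$ with $\|y^*+y_n^*\|\to\ell$ and $\|y_n^*\|\to\beta$. The case $\theta=0$ follows from the weak$^*$ lower semicontinuity of the norm, so let $0<\eps<\theta/2$.

\textbf{Step 1.} (Midpoints.) Put $f=y^*\circ\phi$ and
\[
L=\limsup_{\|z-z'\|\to\infty}\frac{|f(z)-f(z')|}{\|z-z'\|}\le A\|y^*\| .
\]
There is a constant $C_\eps$ such that
\begin{equation}\label{Leps}
|f(z)-f(z')|\le(L+\eps)\|z-z'\|+C_\eps\qquad(z,z'\in Z).
\end{equation}
For $y\in S_Y$ and $s>0$ we get
\[
s\,y^*(y)\le f(\psi(sy))-f(\psi(0))+2C\|y^*\|\le(L+\eps)(s+C)+C_\eps+2C\|y^*\| .
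\]
Letting $s\to\infty$, and noting that $\eps$ can be taken arbitrarily small here, we obtain $L\ge\|y^*\|$.

By the definition of $L$ there are $p\in Z$, $x\in S_Z$ and $t>0$ such that
\[
\max\{C,C_\eps\}\le\eps t,\qquad f(p+tx)-f(p-tx)\ge2t(L-\eps).
\]
Let $M_\eps$, $H$ and $\sigma$ be given by Lemma \ref{cover} for this $x$. For $m\in M_\eps$, an application of \eqref{Leps} to $p+tx$ and $p+tm$ yields
\begin{equation}\label{mid}
\begin{aligned}
f(p+tm)-f(p-tx)&\ge2t(L-\eps)-t(L+\eps)(1+\eps)-\eps t\\
&\ge t\big((1-\eps)\|y^*\|-5\eps\big).
\end{aligned}
\end{equation}

\textbf{Step 2.} (Choosing a midpoint for $y_n^*$.) Take $y_n\in(\theta-2\eps)B_Y$ such that $y_n^*(y_n)\to(\theta-2\eps)\beta$. For $a\in H$ put
\[
w_n(a)=\frac1t\Big(\psi\big(\phi(p-ta)+ty_n\big)-(p-ta)\Big).
\]
By \eqref{cl}, $\|w_n(a)\|\le\|y_n\|+2C/t\le\theta$. Thus $\sigma\circ w_n$ is a continuous self-map of $H$, and it has a fixed point $a_n$ by Brouwer's theorem. The point $m_n=w_n(a_n)-a_n$ belongs to $M_\eps$, and
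$p+tm_n=\psi\big(\phi(p-ta_n)+ty_n\big)$. Therefore
\[
\|\phi(p+tm_n)-\phi(p-ta_n)-ty_n\|\le C\le\eps t .
\]
The sequence $(y_n^*)$ tends to $0$ uniformly on the compact set $\phi(p-tH)\cup\{\phi(p-tx)\}$. Consequently,
\begin{equation}\label{gor}
\liminf_n y_n^*\big(\phi(p+tm_n)-\phi(p-tx)\big)\ge t(\theta-3\eps)\beta .
\end{equation}

\textbf{Step 3.} (Conclusion.) Since $m_n\in M_\eps$, the vector $\phi(p+tm_n)-\phi(p-tx)$ has norm at most $t(A(1+\eps)+\eps)$. Evaluating $y^*+y_n^*$ at this vector and using \eqref{mid} and \eqref{gor}, we find
\[
\big(A(1+\eps)+\eps\big)\ell\ge(1-\eps)\|y^*\|-5\eps+(\theta-3\eps)\beta .
\]
It remains to let $\eps\to0$.
\end{proof}

The link with fixed points is the classical normal structure argument of Kirk \cite{Kirk}, in the following form.

\begin{lem}\label{seq}
Let $Y\in\mathcal F$ be separable and let $\eps\in(0,1)$. Then there is a weak$^*$ null sequence $(y_n^*)\subset Y^*$ such that $\|y_n^*\|>1-\eps$ and $\|y_n^*-y_m^*\|\le1$ for all $m,n$.
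\end{lem}

\begin{proof}
Let $T$ be a fixed point free nonexpansive self-map of a nonempty convex weak$^*$ compact set $K$. By Zorn's lemma and rescaling, we may assume that $K$ is minimal among such $T$-invariant sets and has diameter $1$. By minimality, $K$ is the weak$^*$ closed convex hull of $T(K)$. It follows that, for $\rho<1$, the convex weak$^*$ compact set
\[
K_\rho=\{u^*\in K:K\subset u^*+\rho B_{Y^*}\}
\]
is $T$-invariant. Its diameter is at most $\rho$, so it is empty.

Suppose that the assertion fails. Since $K$ is weak$^*$ metrizable, each $u^*\in K$ then has a relative weak$^*$ neighbourhood contained in $u^*+(1-\eps)B_{Y^*}$. Finitely many of these balls, say $k$, cover $K$. The mean of their centers belongs to $K_{1-\eps/k}$, a contradiction.
\end{proof}

\begin{prop}\label{lower}
If $Y\in\mathcal F$ has $P(\theta,D)$, then
\[
D\ge1+\theta\qquad\text{and}\qquad(D+1)\,\dcl(Y^*,\ell_1)\ge2(1+\theta).
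\]
\end{prop}

\begin{proof}
Take $(y_n^*)$ from Lemma \ref{seq}. Property $P(\theta,D)$ with $y^*=-y_1^*$ gives $D\ge(1+\theta)(1-\eps)$, and the first inequality follows.

Now let $\dcl(Y^*,\ell_1)<\mu<\infty$, and let $\phi:\ell_1\to Y^*$ and $\psi:Y^*\to\ell_1$ satisfy \eqref{cl} with $AB<\mu$. Choose $t>0$ so large that $AB+(A+4)C/t\le\mu$. Passing to a subsequence, we assume that $a_n=\psi(ty_n^*)$ converges coordinatewise to some $a\in\ell_1$ and that $\|a_n-a\|\to\beta$. By \eqref{l1},
\[
2\beta=\lim_m\lim_n\|a_m-a_n\|\le Bt+C .
\]
So $u^*=\phi(a)/t$ satisfies
\[
\limsup_n\|y_n^*-u^*\|\le(A\beta+2C)/t\le\mu/2,
\]
and in particular $\|u^*\|\ge1-\eps-\mu/2$. Property $P(\theta,D)$ with $y^*=-u^*$ now gives
$D\mu/2\ge(1+\theta)(1-\eps)-\mu/2$. We conclude by letting $\eps\to0$ and $\mu\to\dcl(Y^*,\ell_1)$.
\end{proof}

We turn to the examples that show these estimates to be sharp for every $X$. As in \cite{Lim,CMPP1,CMPP2}, the fixed point free map is a shift on a simplex. The parameter $b$ controls the distance from $Y^*$ to $\ell_1$.

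\begin{prop}\label{upper}
Let $\frac12\le b\le\frac{2}{3+r}$, $\tau=b(1+r)$ and $\eps\in(0,1)$. There is $Y\in\mathcal F$ such that
\[
d(X,Y)\le\frac{2-\tau+\eps}{\tau(1-\eps)},\qquad d(Y^*,\ell_1)\le2b .
\]
If $b=\frac12$, then $Y^*$ is isometric to $\ell_1$.
\end{prop}

\begin{proof}
Note that $0<\tau\le1$. By the definition of $r$, there are a subsequence $(e^*_{n_k})_{k\ge1}$ with weak$^*$ limit $e^*$ and a vector $u^*\in S_{\ell_1}$ with finite support $F$ such that $\|e^*-ru^*\|<\eps$. We may assume that no $n_k$ belongs to $F$. Put
\[
v_0^*=(1-b)u^*,\qquad v_k^*=v_0^*+\frac{e^*_{n_k}-e^*}{1+r}\quad(k\ge1),
\]
\[
K=\Big\{\sum_{k\ge0}t_kv_k^*:\ t_k\ge0,\ \sum_{k\ge0}t_k=1\Big\}.
\]
Since $v_k^*-v_0^*$ is weak$^*$ null, $K$ is a continuous image of the coordinatewise compact set $\{(t_k)_{k\ge1}:t_k\ge0,\ \sum t_k\le1\}$. So $K$ is convex and weak$^*$ compact. Its diameter is $2/(1+r)$.

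\textbf{Step 1.} (A new basis of $\ell_1$.) Define an operator $S$ on $\ell_1$ by $Se_i^*=g_i^*$, where
\[
g_i^*=e_i^*\quad(i\in F),\qquad g^*_{n_k}=v_k^*/b\quad(k\ge1),\qquad g_i^*=(1-\eps)e_i^*\quad\text{otherwise}.
\]
We have $Su^*=u^*$ and
\begin{equation}\label{g}
\tau g^*_{n_k}=e^*_{n_k}+(1-\tau)u^*+(ru^*-e^*).
\end{equation}
Hence $\|S\|\le(2-\tau+\eps)/\tau$. Let $R$ be the operator that sends $e^*_{n_k}$ to $\tau e^*_{n_k}-(1-\tau)u^*$ and fixes the other basis vectors. It is invertible, $\|R\|\le1$, and \eqref{g} shows that $\|SR-I\|\le\eps$. Therefore $S$ is invertible and $\|S^{-1}\|\le1/(1-\eps)$.

Let $U_0=S(B_{\ell_1})$ and let $B_F$ be the unit ball of $\operatorname{span}\{e_i^*:i\in F\}$. We have
\[
U_0=\conv\big((1-\eps)B_{\ell_1}\cup B_F\cup b^{-1}K\cup(-b^{-1}K)\big).
\]
Indeed, each of the four sets is contained in $U_0$; here we use that $v_0^*/b\in B_F$, because $b\ge\frac12$. For the opposite inclusion, split a sum $\sum a_ig_i^*$ according to the three types of indices and to the signs of the $a_{n_k}$. Being the convex hull of finitely many convex weak$^*$ compact sets, $U_0$ is weak$^*$ compact.

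\textbf{Step 2.} (Renorming of $X$.) The set $U=\conv\big(U_0\cup(K-K)\big)$ is convex, symmetric and weak$^*$ compact. The assumption $b\le2/(3+r)$ means that $2/(1+r)\le(2-\tau)/\tau$, so
\[
(1-\eps)B_{\ell_1}\subset U\subset\frac{2-\tau+\eps}{\tau}B_{\ell_1}.
\]
Thus $U=B_{Y^*}$ for a renorming $Y$ of $X$, and $d(X,Y)$ satisfies the stated bound. From $K\subset bU_0$ we get $U_0\subset U\subset2bU_0$, which proves the assertions about $Y^*$.

\textbf{Step 3.} (The shift.) We claim that every summable sequence $(a_k)_{k\ge0}$ with $\sum a_k=0$ satisfies
\begin{equation}\label{iso}
\Big\|\sum_{k\ge0}a_kv_k^*\Big\|_{Y^*}=s,\qquad\text{where } s=\frac12\sum_{k\ge0}|a_k| .
\end{equation}
The vector on the left belongs to $s(K-K)$, so its norm is at most $s$. For the converse we may assume that $a_0\ge0$. Define a bounded linear functional $\xi$ on $\ell_1$ by
\[
\xi(g_i^*)=\operatorname{sgn}u^*(i)\quad(i\in F),\qquad
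\xi(g^*_{n_k})=\begin{cases}(1-b)/b&\text{if }a_k\ge0,\\-1&\text{if }a_k<0,\end{cases}
\]
and $\xi(g_i^*)=0$ otherwise. Then $|\xi|\le1$ on $U_0$. For every $k\ge0$, the value $\xi(v_k^*)$ is $1-b$ if $a_k\ge0$ and $-b$ if $a_k<0$. Hence $|\xi|\le1$ on $K-K$, and so on $U$. Since $\xi(\sum a_kv_k^*)=(1-b)s+bs=s$, the claim follows.

By \eqref{iso}, the coefficients of a point of $K$ are unique, and
\[
T\Big(\sum_{k\ge0}t_kv_k^*\Big)=\sum_{k\ge0}t_kv_{k+1}^*
\]
is an isometry of $K$ into itself for the norm of $Y^*$. A fixed point would have $0=t_0=t_1=\cdots$, which is impossible. Thus $Y\in\mathcal F$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $X$ be a predual of $\ell_1$, $r=r^*(X)$ and $\lambda\in[1,\infty]$. Then
\[
\widetilde\gamma^*_\lambda(X)=\gamma^*_\lambda(X)=\max\left\{\frac{2}{1+r},\ \frac{4}{\lambda(1+r)}-1\right\},
\]
and $\eta^*(X)=\gamma_1^*(X)=\frac{3-r}{1+r}$. Moreover, $Y^*$ has the $w^*$-fpp whenever $\dcl(Y^*,\ell_1)\le\lambda$ and $\dcl(Z,Y)<\gamma^*_\lambda(X)$ for some quotient $Z$ of a subspace of $X$.
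\end{thm}

\begin{proof}
Denote the maximum by $\Gamma$ and put $\theta=(1-r)/(1+r)$, so that $1+\theta=2/(1+r)$. Let $Z$ be a quotient of a subspace of $X$, and let $Y\in\mathcal F$ satisfy $\dcl(Y^*,\ell_1)\le\lambda$ and $D=\dcl(Z,Y)<\infty$. By Lemma \ref{LKK} and Proposition \ref{transfer}, $Y$ has $P(\theta,D)$. Proposition \ref{lower} then gives $D\ge\Gamma$. In particular,
$\Gamma\le\widetilde\gamma^*_\lambda(X)\le\gamma^*_\lambda(X)$.

Conversely, apply Proposition \ref{upper} with $b=\min\{\lambda/2,\,2/(3+r)\}$. Then $(2-\tau)/\tau=\Gamma$, and letting $\eps\to0$ we obtain $\gamma^*_\lambda(X)\le\Gamma$. For $\lambda=1$ the duals of these examples are isometric to $\ell_1$, whence $\gamma_1^*(X)\le\eta^*(X)\le\Gamma$.
\end{proof}

Thus the constant falls from $(3-r)/(1+r)$ to $2/(1+r)$ as $\lambda$ runs from $1$ to $4/(3+r)$, and does not change afterwards. For instance, $Y^*$ has the $w^*$-fpp if $d(c_0,Y)<5/2$ and $d(Y^*,\ell_1)\le8/7$.

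Proposition \ref{transfer} also gives nonlinear versions of Cambern's theorem $d(c_0,c)=3$ \cite{Cambern} and of Gergont's inequality $d(c_0,Y)\ge1+2r^*(Y)$ \cite{Gergont}.

\begin{cor}
If $X$ and $Y$ are preduals of $\ell_1$, then
\[
\dcl(X,Y)\ge\frac{1+2r^*(Y)-r^*(X)}{1+r^*(X)} .
\]
In particular, $\dcl(c_0,c)=3$.
\end{cor}

\begin{proof}
Let $D=\dcl(X,Y)<\infty$ and $\theta=(1-r)/(1+r)$. Suppose that a subsequence $(f_k^*)$ of the standard basis of $Y^*$ converges weak$^*$ to $f^*$. By \eqref{l1}, $\|f_k^*-f^*\|\to1+\|f^*\|$, so $P(\theta,D)$ gives $D\ge\|f^*\|+\theta(1+\|f^*\|)$. Now take the supremum over $f^*$. The last assertion follows from $r^*(c_0)=0$, $r^*(c)=1$ and $d(c_0,c)=3$.
\end{proof}

\section{Stability without surjectivity: the case of $c_0$}\label{sec3}

By Theorem \ref{main}, no space in $\mathcal F$ embeds linearly into $X$ with distortion less than $2/(1+r)$. We now consider arbitrary maps $\phi:Y\to X$ such that, for some $C\ge0$,
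\begin{equation}\label{emb}
\|y-y'\|-C\le\|\phi(y)-\phi(y')\|\le D\|y-y'\|+C\qquad(y,y'\in Y).
\end{equation}
Let $\kappa^*(X)$ be the infimum of the numbers $D$ for which some $Y\in\mathcal F$ admits such a map. We shall use the following result of Kalton and Lancien.

\begin{thm}[{\cite[Section 2]{KL}}]\label{KLthm}
Let $M$ be a separable metric space and $D>1$. Suppose that for every $\mu>D$ there is $\nu>\mu$ with the following property. For any closed balls $B_1,B_2$ of radii $r_1,r_2>0$ there are finitely many pairs of sets $(U_j,V_j)$ such that $D\operatorname{dist}(U_j,V_j)\ge\nu(r_1+r_2)$ for all $j$ and
\[
\{(x,y)\in B_1\times B_2:d(x,y)>\mu(r_1+r_2)\}\subset\bigcup_jU_j\times V_j .
\]
Then there is $\phi:M\to c_0$ with $d(x,y)\le\|\phi(x)-\phi(y)\|\le D\,d(x,y)$ for all $x,y\in M$.
\end{thm}

Let $\mathcal L$ be the space $c_0$ with the norm $|x|=\|x^+\|_\infty+\|x^-\|_\infty$. Lim \cite{Lim} showed that $\mathcal L\in\mathcal F$.

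\begin{prop}\label{Lim}
There is a map $\phi:\mathcal L\to c_0$ satisfying \eqref{emb} with $D=3/2$ and $C=0$.
\end{prop}

\begin{proof}
Given $\mu>3/2$, choose $\eps>0$ such that $\nu=\frac32\left(\mu-\frac12-3\eps\right)>\mu$. Note that $\mu>1+2\eps$. Let $B_1,B_2$ be balls with centers $a_1,a_2$ and radii $r_1,r_2$, and put $\rho=r_1+r_2$. Let $R_N$ be the operator that replaces the first $N$ coordinates by zeros, and fix $N$ with $|R_Na_1|,|R_Na_2|\le\eps\rho$. Define
\[
p(x)=\|R_Nx^+\|_\infty,\qquad q(x)=\|R_Nx^-\|_\infty,
\]
\[
\Lambda(x)=\big(x(1),\dots,x(N),p(x),-q(x),0,0,\dots\big).
\]
If $u=x-y$, then the numbers $p(x)-p(y)$ and $q(y)-q(x)$ lie in $[-q(u),p(u)]$. Hence $|\Lambda(x)-\Lambda(y)|\le|x-y|$.

Suppose now that $x\in B_1$, $y\in B_2$ and $|u|>\mu\rho$. Put
\[
s=p(x)+q(x)+p(y)+q(y)=|R_Nx|+|R_Ny|\le(1+2\eps)\rho .
\]
The mean of $p(x)-p(y)$ and $q(y)-q(x)$ equals
\[
p(x)+q(y)-\frac s2=\frac s2-q(x)-p(y).
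\]
So it is at least $p(u)-s/2$ and at most $s/2-q(u)$. It follows that, for both signs,
\[
\|(\Lambda(x)-\Lambda(y))^{\pm}\|_\infty\ge\|u^\pm\|_\infty-s/2 .
\]
Since $p(u)+q(u)\le s<|u|$, one of $\|u^+\|_\infty$ and $\|u^-\|_\infty$ is attained on the first $N$ coordinates. For that sign the term $s/2$ can be omitted. Therefore
\[
|\Lambda(x)-\Lambda(y)|\ge|u|-s/2\ge\left(\mu-\tfrac12-\eps\right)\rho .
\]

The sets $\Lambda(B_1)$ and $\Lambda(B_2)$ are bounded and finite dimensional. Split each ball into finitely many pieces whose images under $\Lambda$ have diameter at most $\eps\rho$. Keep the pairs of pieces $(U,V)$ for which $U\times V$ contains some $(x,y)$ with $|x-y|>\mu\rho$. As $\Lambda$ is nonexpansive, each of these pairs satisfies $\operatorname{dist}(U,V)\ge(\mu-\frac12-3\eps)\rho=\frac23\nu\rho$. So Theorem \ref{KLthm} applies.
\end{proof}

For the lower bound we treat the first coordinates and the remaining ones separately, as in \cite[Section 3]{KL}.

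\begin{prop}\label{embprop}
If $\phi:Y\to X$ satisfies \eqref{emb}, then $Y$ is separable and has $P\left(\frac{1-r}{2},D\right)$.
\end{prop}

\begin{proof}
Every $(C+1)$-separated subset of $Y$ has a $1$-separated image in $X$ and is thus countable. Hence $Y$ is separable.

Fix $y^*\in Y^*$ and a weak$^*$ null sequence $(y_n^*)$ with $\|y^*+y_n^*\|\to\ell$ and $\|y_n^*\|\to\beta$. Let $y\in B_Y$ and $t>0$, and choose $z_n\in(1-r)B_Y$ with $y_n^*(z_n)\to(1-r)\beta$. Passing to a subsequence, we assume that $y^*(z_n)$ converges and that $e_k^*(\phi(ty+tz_n))$ converges for each $k$. Put
\[
\Delta_{ij}=\phi(ty+tz_i)-\phi(-ty+tz_j).
\]
By \eqref{tail} there is $N$ such that $|e_k^*(\phi(ty)-\phi(-ty))|\le2rDt+C+1$ for $k>N$. For these $k$ and all $i,j$,
\[
|e_k^*(\Delta_{ij})|\le2\big((1-r)Dt+C\big)+2rDt+C+1=2Dt+3C+1 .
\]
For $k\le N$ and all large $i,j$,
\[
|e_k^*(\Delta_{ij})|\le\big|e_k^*\big(\phi(ty+tz_i)-\phi(ty+tz_j)\big)\big|+\|\Delta_{jj}\|\le1+2Dt+C .
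\]
By \eqref{tail} and \eqref{emb}, we conclude that $\|2y+z_i-z_j\|\le2D+(4C+1)/t$ for all large $i,j$. We apply $y^*+y_i^*$ to this vector and let first $i$ and then $j$ tend to infinity. This gives
\[
2y^*(y)+(1-r)\beta\le\big(2D+(4C+1)/t\big)\ell .
\]
It remains to let $t\to\infty$ and take the supremum over $y\in B_Y$.
\end{proof}

\begin{thm}
For every predual $X$ of $\ell_1$, with $r=r^*(X)$,
\[
\frac{3-r}{2}\le\kappa^*(X)\le\min\left\{\frac32,\ \frac{2}{1+r}\right\}.
\]
The same bounds hold if only bi-Lipschitz maps are allowed in the definition of $\kappa^*(X)$. In particular, $\kappa^*(c_0)=3/2$, and this infimum is attained.
\end{thm}

\begin{proof}
The lower bound follows from Propositions \ref{embprop} and \ref{lower}. The upper bound $2/(1+r)$ is given by the linear examples of Proposition \ref{upper}. The upper bound $3/2$ follows from Proposition \ref{Lim}, because every predual of $\ell_1$ contains an isometric copy of $c_0$ by a theorem of Zippin \cite{Zippin}.
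\end{proof}

So, at least for $r<1/3$, the equivalences in Theorem \ref{main} cannot be replaced by nonlinear embeddings. For $c_0$ the three exact thresholds are $3/2$ for nonlinear embeddings, $2$ for equivalences, and $3$ for equivalences with preduals of $\ell_1$. We have not determined the exact value of $\kappa^*(X)$ when $0<r<1$.

\end{document}
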